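\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cR}{\mathcal R}
\newcommand{\GQ}{\mathit{GQuad}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bd}{\partial}
\newcommand{\setm}{\setminus}
\newcommand{\bs}{\bar\sigma}

\begin{document}

\title{Parabolic Limits of Renormalization without Towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hinkle's theorem that the limits of renormalization of quadratic-like maps with real, essentially bounded combinatorics are parametrized continuously by a compactified shift space. Contraction along hybrid classes comes from an extremal problem for a rational quadratic differential, read off at two consecutive levels. Continuity at the parabolic ends comes from the monotonicity of the real quadratic family.
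\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we reprove the main theorem of Hinkle \cite{Hi}, which describes the limits of renormalization when the periods are large only because the critical orbit lingers near almost parabolic cycles. Combinatorics of this kind is called \emph{essentially bounded} \cite{L2,LY}.

We begin with the statements; the terms are defined in \S\ref{sec:back} and \S\ref{sec:comb}. The simplest example is the sequence of essentially period tripling shuffles $\sigma^{(3)}_n$, whose windows accumulate at $c=-1.75$.

\begin{thm}\label{per3}
There is a quadratic-like germ $F$, hybrid equivalent to $z^2-1.75$, such that $\cR^n f\to F$ whenever $f$ is hybrid equivalent to a real quadratic polynomial with shuffles $\sigma^{(3)}_{n_0},\sigma^{(3)}_{n_1},\dots$ and $n_k\to\infty$.
\end{thm}

In general, let $\Omega_p$ be the set of shuffles of essential period at most $p$, and let $\Omega_p^{cpt}$ be Hinkle's compactification of it. The added points are called \emph{ends}. Let $\omega$ be the left shift on $\Sigma_p=(\Omega_p^{cpt})^{\Z}$, and write $\sigma_n(f)$ for the shuffle of $\cR^nf$.

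\begin{thm}\label{main}
There is an $m>0$ such that for every $p>1$ there is a continuous map $h:\Sigma_p\to \GQ(m)$ with the following properties. Let $\bs=(\sigma_j)\in\Sigma_p$.
\begin{enumerate}
\item Let $f$ be a quadratic-like map, hybrid equivalent to an infinitely renormalizable real quadratic polynomial, with all $\sigma_n(f)\in\Omega_p$. If $n_i\to\infty$ and $\sigma_{n_i+j}(f)\to\sigma_j$ for every $j\in\Z$, then $\cR^{n_i}f\to h(\bs)$.
\item If $\sigma_0\in\Omega_p$, then $h(\bs)$ is renormalizable with shuffle $\sigma_0$, and $\cR h(\bs)=h(\omega\bs)$.
\item If $\sigma_0$ is an end, then the inner class of $h(\bs)$ is the root of the maximal Mandelbrot copy $M(\sigma_0)$.
\end{enumerate}
\end{thm}

Let us compare the proof with earlier ones. Extending the method of McMullen \cite{McM2}, Hinkle forms geometric limits called parabolic towers and studies them as dynamical systems. He proves expansion of a hyperbolic metric, density of repelling cycles, absence of periodic and wandering domains, hairiness, and absence of invariant line fields. The shortest route we know in the later literature would use instead the theorem of Avila and Lyubich \cite{AL} on contraction along hybrid classes. That theorem covers all real combinatorics and gives an exponential rate, neither of which we claim. Its proof uses the product structure of the space of germs, Carath\'eodory metrics on hybrid leaves, almost periodic cocycles and a topological argument about retracts. It does not treat the ends, so Hinkle's analysis of forward towers by families of generalized quadratic-like maps is still needed.

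We prove both halves directly, and independently of each other.

\emph{Continuity at the ends} (\S\ref{sec:parab}). A long saddle-node cascade converges to a Lavaurs map, which has a real phase. As in \cite{Hi}, the point is that the later combinatorics determines the phase. If two phases were possible, monotonicity of the quadratic family would give an interval of possible phases. By analyticity this interval would spread across a whole renormalization window, which is absurd. The cascades are followed on the real line only.

\emph{Contraction} (\S\ref{sec:contract}). The derivative of a deep renormalization along a hybrid class is the integral of an invariant Beltrami differential $\nu$ against a rational quadratic differential $q$. If these integrals do not tend to zero, we take $\nu$ asymptotically extremal. At each intermediate level this forces $\nu=|Q|/Q$, where $Q$ is a limit of Poincar\'e series of $q$. The differential $Q$ is holomorphic off the filled Julia set of its level and is not integrable near that Julia set. These two properties are incompatible at consecutive levels. The limit maps may be parabolic, but the argument never needs to know.

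Quadratic differentials were brought into renormalization by Sullivan \cite{S}. The loss of mass under push-forward is the mechanism of Thurston's theorem \cite{DH2} and of McMullen's work on Poincar\'e series \cite{McM3}. Reducing convergence to a statement about invariant line fields is due to McMullen \cite{McM2}, and Smania \cite{Sm} gave an infinitesimal version along Beltrami paths. Inverse branches on a half-plane are the standard tool of the Epstein class. What is new here, as far as we know, is the extremal argument that takes the place of tower rigidity, together with the treatment of the phase.

The results we quote are listed in \S\ref{sec:back}. The deep ones, a priori bounds and the rigidity of real quadratic polynomials, are also the starting point of \cite{Hi} and \cite{AL}. From \cite{Hi} we take only the construction of $\Omega_p^{cpt}$. We do not reprove its theorems on hairiness and rigidity of towers, which were the means to Theorem \ref{main}.

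\subsection{Notation}
\begin{itemize}
\item $P_c(z)=z^2+c$, and $\Hp$ is the upper half-plane.
\item $[a,b]$ is the interval with endpoints $a$ and $b$, in either order.
\item $K(f)$ and $J(f)$ are the filled Julia set and the Julia set of $f$.
\item $I(f)$ is the inner class of $f$: the parameter $c$ such that $f$ is hybrid equivalent to $P_c$.
\end{itemize}

\section{Background}\label{sec:back}

\subsection{Quadratic-like maps}
Our quadratic-like maps have their critical point at $0$ and, except in holomorphic families, connected Julia set. The germ of $f$ at $0$ determines $K(f)$, $I(f)$ and the non-dividing fixed point $\beta(f)$ \cite[\S7.1]{McM2}. The other fixed point is $\alpha(f)$. A germ is \emph{normalized} if $\beta=1$. The space $\GQ(m)$ consists of the germs having a representative $f:U\to V$ of modulus at least $m$. We use the following facts from \cite{DH1,McM1,McM2}.

\begin{enumerate}
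\item[(Q1)] The normalized germs in $\GQ(m)$ form a compact set, on which $I$ is continuous. A representative of modulus at least $m$ is defined on the $\epsilon(m)$-neighborhood of $K(f)$. If $f_k\to f$, the convergence is uniform on a neighborhood of $K(f)$.
\item[(Q2)] For $f\in\GQ(m)$ and $P=P_{I(f)}$ there is a $\Lambda(m)$-quasiconformal map $\phi:\C\to\C$, with $\bar\partial\phi=0$ a.e.\ on $K(P)$, which conjugates $P$ to $f$ on the region where the Green function of $P$ is less than $1$.
\item[(Q3)] In a holomorphic family of quadratic-like maps $f_y$ over a domain in $\C$, each set $\{y: K(f_y) \text{ is connected and } I(f_y)=c\}$ is analytic. So it contains a neighborhood of each of its accumulation points.
\end{enumerate}

By compactness, convergence of normalized germs in $\GQ(m)$ is the same as convergence of their Taylor coefficients at $0$. We fix a metric $\dist$ for the latter.

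\begin{lem}\label{germ}
Let $W_k\in\GQ(m)$ converge uniformly near $0$ to a function $W$ with $W''(0)\ne0$. Then $W\in\GQ(m)$, $\beta(W_k)\to\beta(W)$, and the normalized germs converge.
\end{lem}
\begin{proof}
Write $W_k(z)=\beta_kg_k(z/\beta_k)$ with $g_k$ normalized. By (Q1), $g_k''(0)=\beta_kW_k''(0)$ is bounded away from $0$ and $\infty$, and hence so is $\beta_k$. Every limit $(\beta,g)$ of $(\beta_k,g_k)$ satisfies $W(z)=\beta g(z/\beta)$. So $\beta=\beta(W)$, and the limit is unique.
\end{proof}

The next lemma is a case of Bernstein's classical argument on separate analyticity.

\begin{lem}\label{family}
Let $W_y(z)$ be holomorphic in $(y,z)$ near $(y_0,0)$. Suppose $W_y\in\GQ(m)$ for all $y$ in a nondegenerate closed real interval $S\ni y_0$. Then for complex $y$ near $y_0$ the germs $W_y$ extend to a holomorphic family of quadratic-like maps.
\end{lem}
\begin{proof}
By Lemma \ref{germ} and (Q1) there is a Jordan disk $N\supset K(W_{y_0})$ on which the $W_y$ are defined and uniformly bounded for $y\in S$ near $y_0$. Expand $W_y=\sum a_n(y)w^n$ in a coordinate $w$ that maps $(N,0)$ conformally onto the unit disk. On a small complex disk $B$ about $y_0$ we have $|a_n|\le Cr^{-n}$ for some $r\in(0,1)$, and on $B\cap S$ we have $|a_n|\le C$. By the two-constants theorem, $|a_n(y)|\le Cr^{-n\theta(y)}$, where $\theta$ is the harmonic measure of $\bd B$ in $B\setm S$. Since $\theta(y)\to0$ as $y\to y_0$, the series is holomorphic in $(y,z)$ near $\{y_0\}\times K(W_{y_0})$. A quadratic-like restriction of $W_{y_0}$ close to $K(W_{y_0})$ then persists.
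\end{proof}

\subsection{Renormalization}
A \emph{shuffle} $\sigma$ is the permutation of the cycle of intervals of a first renormalization of a real quadratic polynomial. The parameters with shuffle $\sigma$ form a closed interval, the \emph{window} of $\sigma$, which is the real trace of a maximal Mandelbrot copy. Tuning $c\mapsto\sigma\star c$ is a homeomorphism of $[-2,1/4]$ onto the window, and its inverse is $c\mapsto I(\cR P_c)$. The \emph{root} of the window is $\sigma\star\frac14$. Here $\cR f$ is the normalized germ of the \emph{pre-renormalization} $f^q$, where $q$ is the period of $\sigma$. (At the root of the doubling window $\cR$ is not defined; we never go near it.)

\begin{thm}[A priori bounds]\label{bounds}
There are absolute constants $m>0$ and $C$ with the following properties. Let $P_c$ be real and $n$ times renormalizable.
\begin{enumerate}
\item If the last renormalization is not a doubling, or if $I(\cR^nP_c)\le-1$, then $\cR^nP_c$ has a real-symmetric representative $U\to V$ of modulus at least $m$ with $\diam V\le C$.
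\item If the last shuffle lies in $\Omega_p$, then the ratio of the lengths of the $n$-th and $(n-1)$-st central periodic intervals is at least $\epsilon(p)>0$.
\end{enumerate}
\end{thm}
For (1) see \cite{S,LvS,LY,L2}; the form for finitely renormalizable maps is stated in \cite[\S2]{L3}. For (2) see \cite{L2} and \cite[\S5]{LY}. From now on $m$ denotes this constant.

\begin{thm}[Rigidity]\label{rigid}
\begin{enumerate}
\item Every infinite sequence of shuffles is realized by exactly one real $P_c$ \cite{L2,GS}.
\item A real $P_c$ with strictly preperiodic critical point is determined among such maps by its kneading sequence \cite{MT,DH2}.
\end{enumerate}
\end{thm}

We also need the continuity of $\cR$ for a fixed shuffle $\sigma$. Suppose $f_k\to f$ are real germs with inner classes in $\sigma\star[-2,-1]$, and $\cR f_k\in\GQ(m)$. Then $I(f)$ lies in the same interval, and Lemma \ref{germ} applied to $f_k^q\to f^q$ gives
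\begin{equation}\label{Rcont}
\cR f_k\to\cR f .
\end{equation}

\subsection{Parabolic periodic points}\label{sec:lav}
Let $G$ be even and real analytic on $[-a_1,a_1]$, with $G'>0$ on $(0,a_1]$ and $G(a_1)=a_0>a_1$. Suppose $G(x)>x$ on $[0,a_1]$ except at one point $\xi\in(0,a_1)$, where $G(\xi)=\xi$ and $G''(\xi)>0$. The incoming Fatou coordinate is an even analytic map $\Phi:(-\xi,\xi)\to[0,\infty)$ with
\[
\Phi\circ G=\Phi+1,\qquad \Phi(0)=0,\qquad \Phi'>0\text{ on }(0,\xi).
\]
The inverse of the outgoing one is an analytic diffeomorphism $\Psi:(-\infty,0]\to(\xi,a_0]$ with $\Psi(s+1)=G(\Psi(s))$.

\begin{thm}[\cite{La,D,Sh}]\label{lavaurs}
Let real analytic maps $G_k$ converge to $G$ uniformly on a complex neighborhood of $[-a_1,a_1]$, with $G_k(x)>x$ on $[0,a_1]$. Suppose $e_k\to\infty$ and the increasing orbit $0,G_k(0),\dots,G_k^{e_k}(0)$ ends at a point converging to $\Psi(t)$, where $t\in[-1,0]$. Then for each integer $d\geq1$,
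\[
G_k^{e_k-d}\to\Psi\circ(\Phi+t-d)
\]
uniformly on a complex neighborhood of the interval $\{\Phi\le d-t\}$.
\end{thm}

\section{Combinatorics}\label{sec:comb}

\subsection{Return types}
We recall the principal nest \cite{L1} in a form suited to taking limits.

A \emph{box map} $g$ consists of a \emph{range} $T=[-a_0,a_0]$, finitely many closed intervals $T_i\subset T$ with disjoint interiors, and real analytic branches $g_i:T_i\to T$. The central interval is $T_0=[-a_1,a_1]$ with $0<a_1<a_0$. The central branch $g_0$ is even, sends $\bd T_0$ into $\bd T$, and has a single critical point, which is nondegenerate. The other branches are diffeomorphisms onto $T$. The order of the intervals and the orientations of the branches are part of the data. Box maps converge if the endpoints converge and the branches converge uniformly on complex neighborhoods of the limit intervals.

Whenever we discuss a central branch we change the sign of $x$, if necessary, so that $0$ is a minimum. The \emph{exit time} is the first $e$ with $g_0^e(0)\notin\inte T_0$. If $g_0(0)>0$ and $e<\infty$, the \emph{phase} is
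\[
y=\frac{g_0^e(0)-a_1}{a_0-a_1}\in[0,1).
\]

Every branch we meet is a rescaled iterate of a real quadratic polynomial, or a limit of such. So its Schwarzian derivative is at most $-3/(2x^2)$, and $g_0'$ has no local minimum in $(0,a_1)$. Since $g_0(a_1)>a_1$, the mean value theorem gives:
\begin{equation}\label{last}
\text{a fixed point of $g_0$ in $(0,a_1)$ of multiplier $\ge1$ is the largest fixed point.}
\end{equation}

For a word $w=i_1\dots i_s$ in the nonzero indices, possibly empty, put $g_w=g_{i_s}\circ\dots\circ g_{i_1}$ and $J_w=g_w^{-1}(T_0)$. The intervals $J_w$ have disjoint interiors and lie in $\inte T$. A \emph{return type} $\chi$ consists of a word $w_0$ and finitely many pairs $(w,\pm)$ for which $J_w$ lies between $J_{w_0}$ and $g_0(\bd T_0)$. We say that $g$ \emph{admits} $\chi$ if
\[
g_0(0)\in\inte J_{w_0}.
\]
Then $\chi(g)$ is the box map with range $T_0$ whose branches are $g_{w_0}\circ g_0$ on $g_0^{-1}(J_{w_0})$, and $g_w\circ g_0$ on the indicated component of each $g_0^{-1}(J_w)$. The type is \emph{central} if $w_0$ is empty.

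The first box map of an even real quadratic-like map $f$ with $I(f)<-3/4$ is formed in the same way. Its range is $[\alpha,-\alpha]$. The role of $g_0$ is played by $f^2$, and that of the $J_w$ by the preimages $J_s$, $s\ge0$, of $[\alpha,-\alpha]$ under the $s$-th iterate of $f|[0,\beta]$. An \emph{initial} return type requires $f^2(0)\in\inte J_{s_0}$ for a given $s_0\ge1$.

\begin{lem}\label{steps}
Let $g^k\to g$ be box maps, or real quadratic-like maps if $\chi$ is initial.
\begin{enumerate}
\item If $g$ admits $\chi$, then so does $g^k$ for large $k$, and $\chi(g^k)\to\chi(g)$. If $g$ depends analytically on a parameter, so does $\chi(g)$.
\item If every $g^k$ admits $\chi$, and every $\chi(g^k)$ admits a fixed type $\chi'$, then $g$ admits $\chi$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (1) is the implicit function theorem. If (2) fails, then $g_0(0)\in\bd J_{w_0}$, so the critical value of $\chi(g^k)$ tends to the boundary of the range of $\chi(g^k)$. The branches of $\chi(g^k)$ are fixed compositions of convergent maps, so their derivatives are bounded. A point of a branch domain that is near the boundary of the range is near an endpoint of that domain, so its image is again near the boundary of the range. Since $\chi'$ is admitted, the critical value lands in the central interval of $\chi(g^k)$ after a fixed number of steps. But that interval stays away from the boundary of the range, because $g_0(\bd T_0)\notin J_{w_0}$. (In the initial case, $f^2(\pm\alpha)=\alpha\notin J_{s_0}$.) This is a contradiction.
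\end{proof}

\subsection{Parabolic shuffles}\label{sec:ends}
Let $\sigma$ be a shuffle other than doubling. Keeping at each level the branches that meet the postcritical set, we get a finite sequence $S(\sigma)$ of return types. It ends with a box map whose only branch is the pre-renormalization.

A maximal string of central types is a \emph{cascade}. It is \emph{saddle-node} if $g_0(0)>0$. In the middle of a long saddle-node cascade the off-central intervals lie to the right of $0$, and the return type is \emph{standard}: it is central, and it replaces each $g_i$, $i\neq 0$, by $g_i\circ g_0$ on the right of $0$. The essential period is the period counted without the passages through these middle levels \cite{L2,LY}.

The space $\Omega^{cpt}_p$ is built as follows \cite[\S3.3]{Hi}. The set $\Omega_p$ is divided into finitely many classes. Within a class the sequences $S(\sigma)$ differ only in the lengths of certain runs of standard types, at most one run in each cascade. One compactifies by allowing these lengths to be infinite. So $\Omega_p^{cpt}$ is metrizable, and the points of $\Omega_p$ are isolated and dense. If shuffles $\sigma^k$ converge to an end $\tau$, then for large $k$
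\begin{equation}\label{pattern}
S(\sigma^k)=A_0\,\eta_1^{l_1(k)}A_1\cdots\eta_r^{l_r(k)}A_r,\qquad r\ge1,\quad l_j(k)\to\infty .
\end{equation}
Here we read from left to right, and the standard types $\eta_j$ and the finite blocks $A_j$ depend only on $\tau$. For $j\ge1$ the block $A_j$ begins with the remaining $d_j-1$ central types of the $j$-th cascade, followed by a non-central type. So the box map at the start of the $j$-th run has exit time $l_j(k)+d_j$. By shortening the runs we may assume $d_j\ge2$.

The copy $M(\tau)$ is the one whose pre-renormalization is the central branch reached after $A_0$; see Lemma \ref{window}. For the shuffles $\sigma_n^{(3)}$ there is a single run, whose length grows with $n$, and that branch is $P_c^3$. So they converge to an end whose copy has root $-1.75$.

\subsection{Parameter intervals}
Let $A$ be a finite sequence of return types, starting with an initial one. Let $\Delta(A)$ be the set of real $c$ for which $P_c$ admits them in turn, and assume it is not empty. Let $W$ be the central branch of the last box map. The next two lemmas are a standard form of the monotonicity of the quadratic family.

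\begin{lem}\label{interval}
The set $\Delta(A)$ is an open interval. As $c$ crosses it, $W(0)$ moves from one endpoint of the range to the other.
\end{lem}
\begin{proof}
By Lemma \ref{steps} the set is open, and at a boundary point only the last type fails to be admitted. There $W(0)$ is one of the two endpoints of the range. These are preimages of $\alpha$, with itineraries prescribed by $A$. So a boundary point has a strictly preperiodic critical point and one of two kneading sequences. By Theorem \ref{rigid}(2) there is at most one boundary point of each kind.
\end{proof}

\begin{lem}\label{window}
The parameters in $\Delta(A)$ with infinite exit time form the window of a shuffle other than doubling, with pre-renormalization $W$. For $e\ge2$, those with $W(0)>0$ and exit time $e$ form an interval $E(A,e)$, and the phase tends to $0$ and to $1$ at its two ends. The intervals $E(A,2),E(A,3),\dots$ are consecutive and converge to the root of the window.
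\end{lem}
\begin{proof}
By Lemma \ref{interval}, $W(0)=0$ for some parameter. Appending $e$ central types to $A$, we see that the sets $\Delta_e=\{\text{exit time}>e\}$ are nested nonempty open intervals.

If $0$ never exits, then $W$ has an invariant interval, so $P_c$ is renormalizable. The first renormalization is not a doubling, since $s_0\geq1$. Its central interval therefore contains no preimage of $\alpha$ and lies in $T_0$. As $W$ is a first return map, it is that renormalization. Its shuffle is determined by the itinerary, hence by $A$. Conversely, no parameter in this window maps $0$ to $\alpha$, so the window does not meet $\bd\Delta_e$.

Outside the window $W(0)\ne0$. At the root $W(0)>0$, and at the other endpoint $W(0)<0$. So $E(A,e)$ is the component of $\Delta_{e-1}\setm\Delta_e$ on the side of the root. At its two ends $W^e(0)$ equals $a_1$ and $a_0$.
\end{proof}

Let $\Delta^+(A)$ be the union of the window and the intervals $E(A,e)$, $e\ge2$. It is an interval, and the function
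\[
\kappa(c)=\begin{cases} I(\cR P_c)&\text{on the window,}\\ \frac14+\frac1e&\text{on }E(A,e)\end{cases}
\]
is monotone on it. In (\ref{pattern}), the window of $\sigma^k$ lies in $E(A_0,l_1(k)+d_1)$. Hence
\begin{equation}\label{root}
\text{if $\sigma^k\to\tau$, then the windows of $\sigma^k$ converge to the root of $M(\tau)$.}
\end{equation}

\section{Parabolic Renormalization}\label{sec:parab}

We first show that a long run converges to a single step depending on the phase.

\begin{lem}\label{long}
Let $g^k\to g$ be box maps with $g^k_0(0)>0$ and finite exit times $e_k\to\infty$.
\begin{enumerate}
\item The branch $G=g_0$ satisfies the hypotheses of \S\ref{sec:lav}.
\item Suppose the off-central intervals lie to the right of $0$. Let $\eta$ be the standard type and $d\ge2$. There are box maps $g^{[y]}$, depending only on $g$, $d$ and, analytically, on $y\in[0,1]$, such that $\eta^{e_k-d}(g^k)\to g^{[y]}$ whenever the phase of $g^k$ tends to $y$.
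\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $0$ exits, $g^k_0(x)>x$ on the right half of the central interval. So $G(x)\ge x$ on $[0,a_1]$. Since $e_k\to\infty$, there is a fixed point $\xi$. It is not $a_1$, and it is not $0$ because $G'(0)=0$. So $G'(\xi)=1$, and $\xi$ is unique by (\ref{last}). If $G''(\xi)=0$, the negative Schwarzian derivative gives $G'''(\xi)<0$, and $G(x)-x$ changes sign. Hence $G''(\xi)>0$.

(2) Define $t\in[-1,0]$ by $\Psi(t)=a_1+y(a_0-a_1)$. Put $L=\Psi\circ(\Phi+t-d)$. Let $0<a'<a<\xi$ be given by $\Phi(a)=d-t$ and $G(a')=a$. Then $L$ maps $[a',a]$ diffeomorphically onto $[a_1,a_0]$. Let $g^{[y]}$ have range $[-a,a]$, central branch $G$ on $[-a',a']$, and off-central branches $g_i\circ L$ on the parts of $[a',a]$ that they map onto $[-a,a]$.

The box map $\eta^l(g^k)$ is given by the same recipe, with $(g_0^k)^l$ in place of $L$. So Theorem \ref{lavaurs} gives the convergence.
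\end{proof}

\begin{prop}\label{ends}
Let $\sigma_0^k,\dots,\sigma_{n-1}^k$ be $n$ sequences in $\Omega_p$ that converge in $\Omega_p^{cpt}$, and let $b_k\to b$ in $(-2,-1]$. Put $c_k=\sigma_0^k\star\dots\star\sigma_{n-1}^k\star b_k$. Then $\cR^nP_{c_k}$ converges.
\end{prop}

Two sequences with the same limits can be interleaved, so the limit depends only on the limits of the data.

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$. For $c\in(-2,-1]$ put
\[
F_k(c)=\cR^nP_{\sigma_0^k\star\dots\star\sigma_{n-1}^k\star c}.
\]
This real map depends continuously on $c$ and is hybrid equivalent to $P_c$. So it admits the same return types as $P_c$, with the same exit times, and Lemma \ref{window} applies to the family $F_k$. By induction, $F_k(c_k)$ converges whenever $c_k$ converges in $(-2,-1]$, and the limit depends only on $\lim c_k$. We must show that $\cR F_k(\sigma^k\star b_k)$ converges when $\sigma^k$ does.

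If $\lim\sigma^k\in\Omega_p$, then $\sigma^k$ is eventually constant, and (\ref{Rcont}) applies. So let $S(\sigma^k)$ be as in (\ref{pattern}). For $0\le j\le r$ let $B_j^k$ be the part of this sequence up to and including $A_j$. Let $g^{j,k}(c)$ be the box map that it produces from $F_k(c)$. Put $\Delta_j^k=\Delta^+(B_j^k)$, with its monotone function $\kappa_j$. Put $\kappa^*_j=1/4$ for $j<r$, and $\kappa^*_r=b$. In what follows, $k$ may run through any subsequence.

\smallskip
\emph{Claim. For each $j$ there is a box map $g^j$ such that $g^{j,k}(c_k)\to g^j$ whenever $c_k\in\Delta_j^k$ and $\kappa_j(c_k)\to \kappa^*_j$.}
\smallskip

For $j=r$ the Claim says that the pre-renormalizations of $F_k(\sigma^k\star b_k)$ converge. The Proposition then follows from Theorem \ref{bounds} and Lemma \ref{germ}.

For $j=0$ the hypothesis says that $c_k$ tends to the root of a fixed window. So $F_k(c_k)$ converges, its limit admits $A_0$, and Lemma \ref{steps}(1) proves the Claim. Let $j\ge1$, and assume the Claim for $j-1$.

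\smallskip
\emph{Step 1: reduction to the phase.}
Put $E_k=E(B_{j-1}^k,l_j(k)+d_j)$. It contains $\Delta^k_j$, and $\kappa_{j-1}\to1/4$ on it. Hence $g^{j-1,k}(c_k)\to g^{j-1}$ for \emph{every} choice of $c_k\in E_k$. Let $y_k(c)$ be the phase of $g^{j-1,k}(c)$. It is continuous on $E_k$ and takes every value in $(0,1)$.

Apply Lemma \ref{long} to $g=g^{j-1}$, with $d=d_j$. Let $Y$ be the set of $y$ for which $g^{[y]}$ admits $A_j$. For $y\in Y$ let $W_y$ be the central branch of $A_j(g^{[y]})$; it is analytic in $y$. Lemma \ref{steps} gives two facts about sequences $c_k\in E_k$ with $y_k(c_k)\to y$.
\begin{enumerate}
\item[(a)] If $y\in Y$, then $g^{j,k}(c_k)$ is eventually defined and converges to $A_j(g^{[y]})$.
\item[(b)] If $c_k\in\Delta_j^k$, then $y\in Y$. (The last box map admits a central type, so Lemma \ref{steps}(2) applies to every type in $A_j$.)
\end{enumerate}
Call $y$ \emph{good} if it is a limit of $y_k(c_k)$ with $c_k\in\Delta_j^k$ and $\kappa_j(c_k)\to \kappa^*_j$. It suffices to show that there is only one good $y$.

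\smallskip
\emph{Step 2: if $y$ is good, then every sequence $c_k\in E_k$ with $y_k(c_k)\to y$ eventually lies in $\Delta_j^k$ and has $\kappa_j(c_k)\to \kappa^*_j$.}

Suppose $\kappa^*_j<1/4$. By Theorem \ref{bounds} and Lemma \ref{germ}, $W_y$ is a quadratic-like germ of inner class $\kappa^*_j\in(-2,1/4)$. Its fixed point $\beta$ is repelling, and its critical value lies in $(-\beta,\beta)$. So nearby maps also have an invariant interval. By (a), $c_k$ eventually lies in the window, and Lemma \ref{germ} gives $\kappa_j(c_k)\to I(W_y)=\kappa^*_j$.

Suppose $\kappa^*_j=1/4$. Then $W_y(0)>0$, and the orbit of $0$ converges to a fixed point of multiplier $1$. This follows from Lemma \ref{germ} or from Lemma \ref{long}(1), according as the parameters that make $y$ good lie in the window or not. By (a), the central branches for the $c_k$ have positive critical values and exit times tending to infinity. So $c_k\in\Delta_j^k$, and $\kappa_j\to1/4$ along those $c_k$ outside the window. Along those in the window, Lemma \ref{germ} gives $\kappa_j\to I(W_y)=1/4$.

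\smallskip
\emph{Step 3: uniqueness.}
Suppose $y\ne y'$ are good. Take a sequence $c_k$ that makes $y$ good. For the same indices $k$, choose $c_k'\in E_k$ with $y_k(c_k')\to y'$. By Step 2, $\kappa_j(c_k')\to \kappa^*_j$ as well.

Let $u_k$ and $v_k$ be the parameters in the window with $\kappa_j=\kappa^*_j$ and $\kappa_j=0$. Pass to a subsequence so that $y_k(u_k)\to y_0$ and the intervals $y_k([u_k,v_k])$ converge to a closed interval $S$. One of $y,y'$ differs from $y_0$, say $y$. Since $\kappa_j$ is monotone, $\kappa_j\to \kappa^*_j$ uniformly on $[c_k,u_k]$. By the intermediate value theorem, every point of $[y,y_0]$ is good.

By (b), Theorem \ref{bounds} and Lemma \ref{germ}, we have $S\subset Y$ and $W_s\in\GQ(m)$ for all $s\in S$. The inner class of $W_s$ is $\kappa^*_j\neq 0$ at $y_0$, and it is $0$ at a limit point of $y_k(v_k)$. In particular $S$ is not a point. By Lemma \ref{family}, near each point of $S$ the $W_s$ form a holomorphic family of quadratic-like maps.

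Consider the family near $y_0$. For good $s$ the critical orbit of $W_s$ stays in $[-\beta_s,\beta_s]$, where $\beta_s$ is the fixed point in (\ref{last}), and $\beta_s\to\beta_{y_0}$ as $s\to y_0$. So the corresponding member of the family has connected Julia set, and its inner class is $\kappa^*_j$ by Step 2. Thus the fiber $\{I(W_s)=\kappa^*_j\}$ accumulates at $y_0$. By (Q3) it contains a neighborhood of $y_0$. Continuing along $S$ by (Q3), it contains all of $S$. This contradicts the presence of the inner class $0$.
\end{proof}

\section{Contraction along Hybrid Classes}\label{sec:contract}

In this section $P=P_c$ is a real infinitely renormalizable polynomial with all its shuffles in $\Omega_p$.

\begin{thm}\label{contract}
For each $m'>0$, we have $\dist(\cR^nf,\cR^nP)\to0$ as $n\to\infty$, uniformly over all such $P$ and all $f\in\GQ(m')$ hybrid equivalent to $P$. For large $n$ the germs $\cR^nf$ lie in $\GQ(m'')$, where $m''$ depends only on $m'$.
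\end{thm}

\subsection{An extremal problem}
Let $G_n=P^{q_n}:U_n\to V_n$ be the pre-renormalizations given by Theorem \ref{bounds}, with filled Julia sets $K_n$ and fixed points $\beta_n$. We have $|\beta_{n+1}|\le|\alpha(G_n)|$. So Theorem \ref{bounds} and (Q1) give constants $\rho<1$ and $r_s>0$ with
\begin{equation}\label{scales}
\epsilon(p)\le\left|\frac{\beta_{n+1}}{\beta_n}\right|\le\rho,\qquad
\{|z|<r_s|\beta_n|\}\subset G_n^{-s}(V_n)\subset\{|z|\le C|\beta_n|\}\quad(s\ge0).
\end{equation}

For a disk $V'=G_i^{-s}(V_i)$, the set $G_i^{-e}(V')$ is a component of the preimage of $V'$ under the polynomial $P^{eq_i}$. Hence:
\begin{equation}\label{inherit}
\text{a connected set that meets $G_i^{-e}(V')$ and is mapped into $V'$ by $P^{eq_i}$ lies in $G_i^{-e}(V')$.}
\end{equation}
In particular, if $j>i$ and $V_j\subset V'$, then $G_j$ is a restriction of an iterate of $G_i:G_i^{-1}(V')\to V'$.

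Fix $\Lambda\ge1$. A \emph{configuration} of depth $n-i$ consists of a polynomial $P$ as above, levels $i<n$, and
\begin{itemize}
\item a $\Lambda$-quasiconformal map $\phi:\C\to\C$ fixing $0$, such that $\phi\, G_i\,\phi^{-1}$ is holomorphic on $\phi(U_i)$;
\item a Beltrami differential $\nu$ on $\C$, with $\|\nu\|_\infty\le1$, which is invariant under that map and vanishes on $\phi(K_i)$;
\item a point $x\in K_n$.
\end{itemize}
To it we attach the quadratic differential
\[
q=\frac{v(v-1)\,d\zeta^2}{\zeta(\zeta-1)(\zeta-v)},\qquad \zeta=\frac z{\phi(\beta_n)},\quad v=\frac{\phi(x)}{\phi(\beta_n)} .
\]
Its finite poles lie in $\phi(K_n)$. Since $|v|$ is bounded, $\int_\C|q|\le C_1$, and $\int_{|\zeta|>R}|q|\to0$ uniformly as $R\to\infty$.

\begin{prop}\label{key}
The supremum of $|\int_\C\nu q|$ over configurations of depth $d$ tends to $0$ as $d\to\infty$.
\end{prop}

\begin{proof}
Let $M$ be the upper limit of these suprema, and suppose $M>0$. Choose configurations, indexed by $k$, with depths tending to infinity and $\int\nu_kq_k\to M$. Choose levels $j=j_k$ with $j-i\to\infty$ and $n-j\to\infty$. Rescale the source and target of $\phi_k$ so that $\beta_j=1=\phi_k(1)$.

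By (\ref{scales}) and compactness we may assume that $\phi_k\to\phi$, that $\nu_k\to\nu$ weakly, and that $G_j$ and $G_{j-1}$ converge in the Carath\'eodory topology to real quadratic-like maps
\[
g:U\to V\quad\text{and}\quad\hat g:\hat U\to\hat V.
\]
By (\ref{inherit}), the maps $f=\phi g\phi^{-1}$ and $\hat f=\phi\hat g\phi^{-1}$ are holomorphic and preserve $\nu$.

\smallskip
\emph{Step 1. There is a holomorphic quadratic differential $Q\not\equiv0$ on $\phi(V)\setm K(f)$ such that}
\[
\nu=|Q|/Q\quad\text{and}\quad f^*Q=2Q.
\]
\emph{It is not integrable near any point of $J(f)$. The same holds for $\hat f$, with a differential $\hat Q$.}

Put $f_k=\phi_kG_j\phi_k^{-1}$, $D_s=\phi_k(G_j^{-s}V_j)$ and $A_s=D_s\setm D_{s+1}$. The sets $A_s$ partition $D_0\setm K(f_k)$. On this domain consider the Poincar\'e series
\[
Q_k=\sum_{l\ge0}(f_k^l)_*\,q_k .
\]
We have $\int_{A_s}|Q_k|\le\sum_l\int_{A_{s+l}}|q_k|\le C_1$. So the series converges to a holomorphic differential. If $\nu'$ is bounded, is $f_k$-invariant on $D_{s+1}$, and vanishes on $K(f_k)$, then
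\begin{equation}\label{pair}
\int_{D_s}\nu'q_k=\int_{A_s}\nu'Q_k .
\end{equation}

Fix $s$. The set $D_s$ contains a fixed disk about $0$, while $\phi_k(\beta_n)\to0$. So $\int_{\C\setm D_s}|q_k|\to0$. Taking $\nu'=\nu_k$ in (\ref{pair}) gives
\begin{equation}\label{lower}
\int_{A_s}\nu_kQ_k\to M .
\end{equation}
Next let $\nu'$ be $|Q_k|/Q_k$ on $A_s$, its pull-back by $f_k^l$ on $A_{s+l}$, and $0$ elsewhere. By (\ref{scales}) there is a level $j'>j$, with $j'-j$ depending only on $s$, such that $V_{j'}\subset G_j^{-s}(V_j)$. By (\ref{inherit}), replacing $(i,\nu_k)$ by $(j',\nu')$ gives a configuration of depth $n-j'\to\infty$. The definition of $M$ and (\ref{pair}) now give
\begin{equation}\label{upper}
\limsup_k\int_{A_s}|Q_k|\le M .
\end{equation}
From (\ref{lower}) and (\ref{upper}) we get $\int_{A_s}\bigl(|Q_k|-\operatorname{Re}\nu_kQ_k\bigr)\to0$, and the integrand is nonnegative.

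Each compact subset of $\phi(V)\setm K(f)$ is covered, for large $k$, by a bounded number of the sets $A_s$. So a subsequence of $Q_k$ converges locally uniformly to a holomorphic $Q$, and $\nu Q=|Q|$ a.e. The sets $A_1$ stay in a fixed compact subset of $\phi(V)\setm K(f)$. Hence $Q\not\equiv0$ by (\ref{lower}), and $\nu=|Q|/Q$.

Since $\nu$ is invariant, the meromorphic function $f^*Q/Q$ is positive a.e.\ on the annulus $\phi(U)\setm K(f)$. So it is constant. Passing to the limit in $Q_k-(f_k)_*Q_k=q_k$ gives $f_*Q=Q$. As $f_*f^*Q=2Q$, the constant is $2$.

It follows that $|Q|$ has the same positive mass on all the successive preimages of the fundamental annulus of $f$. If an open set meets $J(f)$, its image under some iterate of $f$ contains a neighborhood of $J(f)$, and so contains all but finitely many of these annuli. Since $f^*Q=2Q$, the mass of $|Q|$ on the open set is infinite.

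The argument applies equally to the level $j-1$.

\smallskip
\emph{Step 2. The differential $Q$ extends holomorphically, with $\nu=|Q|/Q$, to $\phi(O)$, where}
\[
O=(V\cup\Hp\cup-\Hp)\setm K(g).
\]

The rescaled polynomial $P^{q_j}$ has only real critical values. So its inverse branch fixing $1$ extends to a holomorphic map $\psi_k:\Hp\to\Hp$. Apply (\ref{inherit}) to the connected set $\psi_k(V_i\cap\Hp)$, which accumulates at $1\in K_i$. It shows that on $V_i\cap\Hp$ the map $\psi_k$ is an inverse branch of an iterate of $G_i$. So $\phi_k\psi_k\phi_k^{-1}$ is holomorphic and preserves $\nu_k$ on $\phi_k(V_i\cap \Hp)$. Because $j-i\to\infty$, the disks $V_i$ exhaust $\C$.

Let $\psi:\Hp\to\Hp$ be a limit of the $\psi_k$. On $V\cap\Hp$ it is a branch of $g^{-1}$, and $g(\psi(z))=z$ whenever $\psi(z)\in U$. In particular $\psi$ maps $\Hp\setm K(g)$ into itself. The map $\tilde\psi=\phi\psi\phi^{-1}$ is holomorphic and preserves $\nu$ on all of $\phi(\Hp)$.

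The map $\psi$ is not M\"obius. By the Denjoy--Wolff theorem its iterates converge locally uniformly to a constant. The constant lies in $K(g)$, because $\psi^e(V\cap\Hp)\subset g^{-e}(V)$. So each compact subset of $\Hp\setm K(g)$ is eventually mapped into $V\setm K(g)$. On its image under $\phi$ we set
\[
Q=2^e(\tilde\psi^e)^*Q\qquad(e\text{ large}).
\]
By the relation $f^*Q=2Q$, this does not depend on $e$ and extends the original $Q$. The identity $\nu=|Q|/Q$ persists because $\tilde\psi$ preserves $\nu$. The lower half-plane is treated in the same way.

\smallskip
\emph{Step 3: contradiction.}
Repelling cycles of $g$ are limits of points of $K_j\subset K_{j-1}$. So they lie in $K(\hat g)$, and hence $K(g)\subset K(\hat g)$. We have $K(g)\cap\R=[-1,1]$, while $K(\hat g)\supset[-1/\rho,1/\rho]$. So $K(\hat g)$ meets $O$. Since $O$ is connected and unbounded, it contains a point $z_0\in J(\hat g)$.

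The real line cuts the symmetric annulus $\hat V\setm K(\hat g)$ into two connected halves, both contained in $O$. On the image of each half under $\phi$ we have $|\hat Q|/\hat Q=\nu=|Q|/Q$. So $\hat Q$ is a constant multiple of $Q$ there. But $Q$ is holomorphic at $\phi(z_0)$, and $\phi(\R)$ has zero area. Therefore $\hat Q$ is integrable near the point $\phi(z_0)\in J(\hat f)$, contrary to Step 1.
\end{proof}

\subsection{Proof of Theorem \ref{contract}}
Let $\mu$ be the Beltrami differential of the conjugacy in (Q2). By (\ref{scales}) there is a fixed level $i$ such that $V_i$ lies in the region of conjugacy for every $P$. That region is backward invariant, so $\mu$ is $G_i$-invariant. It vanishes on $K_i$.

Fix $n>i$ and rescale so that $\beta_n=1$. For $t\in[0,1]$ let $\phi_t$ be the solution of the Beltrami equation for $t\mu$ that fixes $0$, $1$ and $\infty$. Then $\phi_0$ is the identity, and
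\[
\cR^nf=\phi_1\circ\cR^nP\circ\phi_1^{-1}.
\]
In particular $\cR^nf\in\GQ(m/\Lambda)$, where $\Lambda=\Lambda(m')$.

Let $\nu_t$ be the derivative at $s=0$ of the Beltrami differential of $\phi_{t+s}\circ\phi_t^{-1}$. It is bounded in terms of $\Lambda$, invariant under $\phi_tG_i\phi_t^{-1}$, and zero on $\phi_t(K_i)$. For $x\in[-1,1]\subset K_n$, the variational formula \cite[Ch.~V]{A} reads
\[
\frac{d}{dt}\phi_t(x)=-\frac1\pi\int_\C\nu_t(\zeta)\,\frac{v(v-1)}{\zeta(\zeta-1)(\zeta-v)}\,dA(\zeta),\qquad v=\phi_t(x).
\]
Up to a bounded factor this is the integral attached to a configuration of depth $n-i$. By Proposition \ref{key}, $\phi_1$ tends to the identity on $[-1,1]$ as $n\to\infty$, uniformly in $P$ and $f$. So along any sequence with $n\to\infty$ on which $\cR^nf$ and $\cR^nP$ converge, the two limits agree on $[-1,1]$. They are then the same germ, and the theorem follows by compactness. \qed

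\section{Proof of Theorem \ref{per3} and Theorem \ref{main}}

Let $\bs\in\Sigma_p$. Say that a sequence $(c_k,n_k)$ \emph{approximates} $\bs$ if each $P_{c_k}$ is real and infinitely renormalizable with shuffles in $\Omega_p$, $n_k\to\infty$, and
\[
\sigma_j^k:=\sigma_{n_k+j}(P_{c_k})\to\sigma_j\qquad\text{for every }j\in\Z .
\]
Such sequences exist, since $\Omega_p$ is dense in $\Omega_p^{cpt}$ and every sequence of shuffles is realized. Put $f_k=\cR^{n_k}P_{c_k}$. We show that $f_k$ converges.

First, the inner classes $b_k=I(f_k)$ converge in $(-2,-1]$. If none of $\sigma_0,\sigma_1,\dots$ is an end, then $b_k$ eventually lies in each of the nested intervals $\sigma_0\star\dots\star\sigma_j\star[-2,1/4]$. These shrink to a point by Theorem \ref{rigid}(1). If $\sigma_j$ is the first end among them, then by (\ref{root}) the $b_k$ converge to the root of $M(\sigma_j)$ tuned by $\sigma_0,\dots,\sigma_{j-1}$. In both cases the limit lies in a window, so it is not $-2$. It is at most $-1$ because every infinitely renormalizable real parameter is.

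Now fix $N$. The germ $\cR^{n_k-N}P_{c_k}$ lies in $\GQ(m)$ and has inner class
\[
c_k'=\sigma^k_{-N}\star\dots\star\sigma^k_{-1}\star b_k .
\]
By Theorem \ref{contract}, $\dist(f_k,\cR^NP_{c_k'})\le\epsilon_N$, where $\epsilon_N\to0$ as $N\to\infty$. By Proposition \ref{ends}, $\cR^NP_{c_k'}$ converges as $k\to\infty$. So $f_k$ is a Cauchy sequence in a compact subset of $\GQ(m)$. Define
\[
h(\bs)=\lim f_k .
\]
Two approximating sequences can be interleaved, so $h$ is well defined.

To see that $h$ is continuous, let $\bs^k\to\bs$. Choose $(c_k,n_k)$ far along a sequence approximating $\bs^k$. We can arrange that $\dist(\cR^{n_k}P_{c_k},h(\bs^k))\to0$ and that $(c_k,n_k)$ approximates $\bs$. Hence $h(\bs^k)\to h(\bs)$.

In (1), the sequence $(I(f),n_i)$ approximates $\bs$. So $\cR^{n_i}P_{I(f)}\to h(\bs)$, and Theorem \ref{contract} gives $\cR^{n_i}f\to h(\bs)$. In (2), the shuffle of $f_k$ is eventually $\sigma_0$, and $(c_k,n_k+1)$ approximates $\omega\bs$. So (\ref{Rcont}) shows that $h(\bs)$ has shuffle $\sigma_0$ and $\cR h(\bs)=h(\omega\bs)$. Statement (3) follows from (\ref{root}) and the continuity of $I$. This proves Theorem \ref{main}.

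Finally, the shuffles $\sigma^{(3)}_n$ lie in one $\Omega_p$ and converge to an end $\tau$ whose copy has root $-1.75$. Theorem \ref{per3} follows with $F=h(\dots,\tau,\tau,\tau,\dots)$. \qed

\end{document}
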